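\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\gin}{\mathrm{gin}}
\newcommand{\Gins}{\mathrm{Gins}}
\newcommand{\T}{\mathrm{Trans}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\La}{{\textstyle\bigwedge}}

\begin{document}

\title[Ideals with a unique generic initial ideal]
{Quadratic ideals and radical ideals whose generic initial ideals do not depend on term orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai classified the ideals generated by squarefree quadratic monomials whose generic initial ideal is independent of the term order. We remove the monomial hypothesis. First, in the exterior algebra, we classify all spaces of quadrics with this property in any characteristic, and all ideals generated by quadrics with this property in characteristic zero. Second, in the polynomial ring of characteristic zero, we classify all radical ideals with this property. This includes the Stanley--Reisner ideals of arbitrary simplicial complexes.
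\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with graded ideals $J$ of the exterior algebra $E=\La V$ whose generic initial ideal $\Gin_\sigma(J)$ is the same for every term order $\sigma$ with $e_1>\dots>e_n$. We then say that $J$ \emph{has a unique gin}. Here $e_1,\dots,e_n$ is a basis of $V$ over an algebraically closed field $K$, and term orders on $E$ are induced from the polynomial ring.

As in \cite{M}, let $\Gins(J)$ be the set of these generic initial ideals. Let $\T(J)$ be the set of strongly stable ideals reached from $J$ by finitely many changes of coordinates and passages to initial ideals. In connection with a question of Kalai \cite[Problem 7]{K}, Murai \cite[Theorem 1.1]{M} studied the exterior face ideals of a graph $G$ and of its flag complex. For both ideals he proved that $|\Gins|=1$ and $|\T|=1$ hold exactly when $G$ is an iterated near cone of a complete bipartite graph or of a disjoint union of two complete graphs, isolated vertices being allowed.

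These two ideals have the form $W+E_{\ge3}$ and $(W)$, where $W\subset E_2$ is spanned by monomials. We treat an arbitrary subspace $W$. Two definitions are needed to state the answer.

Let $V=A\oplus M\oplus B$, $W'\subset\La^2M$ and $N\subset A\wedge B$. Put
$$N\circ W'=\La^2A\oplus(A\wedge M)\oplus N\oplus W'.$$
We call $N\circ W'$ an \emph{elementary extension} of $W'$ in two cases. In the first, $\dim A+\dim B=1$. In the second, $\dim A=\dim B\ge2$ and, in suitable bases of $A$ and $B$, the space $N$ consists of all scalar, all traceless, all symmetric or all alternating matrices. The first case corresponds to adding an isolated or a dominating vertex to a graph.

A subspace of $E_2$ is \emph{basic} if it or its annihilator in $\La^2V^*$ has one of the following forms:
\begin{itemize}
\item[(a)] a space of dimension at most $2$;
\item[(b)] $\La^2A+K\omega$, for a subspace $A$ and an arbitrary quadric $\omega$;
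\item[(c)] $\La^2A\oplus\La^2B$, for complementary subspaces $A$ and $B$.
\end{itemize}

\begin{theorem}\label{main1}
Let $W\subset E_2$ be a subspace. In any characteristic, the following are equivalent.
\begin{itemize}
\item[(i)] $|\T(W+E_{\ge3})|=1$;
\item[(ii)] $|\Gins(W+E_{\ge3})|=1$;
\item[(iii)] $W$ is obtained from a basic space by finitely many elementary extensions.
\end{itemize}
\end{theorem}

For the ideal generated by $W$ there is an exception which does not occur for graphs. A \emph{wide pencil} is a $2$-dimensional space of quadrics which has no element of rank $2$ and is not contained in $\La^2U$ for any $U$ of dimension $5$.

\begin{theorem}\label{main2}
Let $W\subset E_2$ be a subspace and $\mathrm{char}(K)=0$. The following are equivalent.
\begin{itemize}
\item[(i)] $|\T((W))|=1$;
\item[(ii)] $|\Gins((W))|=1$;
\item[(iii)] $W$ is obtained by finitely many elementary extensions from a basic space which is not a wide pencil.
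\end{itemize}
\end{theorem}

We turn to the polynomial ring $R=K[x_1,\dots,x_n]$, where we assume $\mathrm{char}(K)=0$. By \cite[Theorem 1.2]{M}, a nonzero edge ideal has a unique gin exactly when it is a product $PQ$ of ideals generated by disjoint sets of variables. Let $\mathcal C$ be the smallest class of ideals in polynomial rings which contains the zero ideal, the unit ideal and these products in any coordinates, and which is closed under two operations: multiplication by a nonzero form, and inverse image under $R\to R/(\ell)$ for a linear form $\ell$.

\begin{theorem}\label{main3}
A homogeneous radical ideal of $R$ has a unique gin if and only if it belongs to $\mathcal C$.
\end{theorem}

We do not classify the exterior face ideals of non-flag complexes. Example \ref{parity} shows that, already for $2$-dimensional complexes, the answer depends on the characteristic.

Besides \cite{M}, the closest work known to us concerns the rigidity of Schubert classes. In characteristic zero, the spaces in Theorem \ref{main1} are those whose Pl\"ucker vector lies in one irreducible summand of $\La^{\dim W}(E_2)$. They are the integral elements of the Schur differential systems on spinor varieties; see \cite{Bry,RT}. Hong \cite{H} and Robles and The \cite{RT} use the tangent space at a highest weight vector to show that certain Schur systems have only the trivial integral elements. We borrow this idea and determine the whole variety. Our extensions are modelled on the composition of split graphs \cite{Ty}. The criterion in \S2 is analogous to one for standard monomials of set systems \cite{RM}.

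The plan is as follows. In \S2 we give a criterion for uniqueness, valid for all graded ideals. In \S3 we study elementary extensions. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in \S4, \S5 and \S6.

\section{A criterion for the uniqueness of generic initial ideals}

The criterion of this section holds both in $E$ and in $R$. We use the notation $\Gins$ and $\T$ also for subspaces of one degree, and we identify a set of monomials with its span.

For monomials of equal degree, write $u\succeq v$ if, for every $k$, $u$ has at least as many factors among the first $k$ variables as $v$. The strongly stable sets are the sets closed upwards for $\succeq$. Let $\sigma_k$ be the term order which compares first the degree, then this number of factors, and then uses the lexicographic order. If $u>_{\sigma_k}v$ for all $k$, then $u\succ v$.

A subspace is \emph{triangular} with \emph{leading set} $\J$ if it has a basis
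$$w_u=u+\sum_{v\prec u}c_{uv}v\qquad(u\in\J).$$
By row reduction we may assume $c_{uv}=0$ for $v\in\J$. \emph{Lower triangular} substitutions, which involve in the image of each variable only that variable and smaller ones, preserve triangularity and the leading set.

\begin{proposition}\label{crit}
Let $W$ be a subspace of one degree and $\J$ a strongly stable set with $|\J|=\dim W$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Gin_{\sigma_k}(W)=\J$ for $k=1,\dots,n$;
\item[(ii)] $gW$ is triangular with leading set $\J$ for generic $g\in GL_n(K)$;
\item[(iii)] for every $g$ and every strongly stable set $U$, the projection of $gW$ to $U$ has dimension at most $|U\cap\J|$;
\item[(iv)] $\T(W)=\{\J\}$;
\item[(v)] $\Gins(W)=\{\J\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Under (i), the reduced basis of $gW$ is the same for all $\sigma_k$, which gives (ii). Under (ii), $w_u$ projects to zero for $u\notin U$. This gives (iii) for generic $g$, and hence for all $g$.

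The spaces satisfying (iii) form a closed $GL_n(K)$-stable subset of the Grassmannian. An initial space is a limit under a one-parameter subgroup, so this subset contains $\T(W)$. A strongly stable member $U$ satisfies $|U|\le|U\cap\J|$, so $U=\J$. This proves (iv). The implications (iv) $\Rightarrow$ (v) $\Rightarrow$ (i) are clear.
\end{proof}

Applying the proposition in each degree, we obtain the following.

\begin{cor}\label{trans}
For every graded ideal $J$, one has $|\T(J)|=1$ if and only if $|\Gins(J)|=1$.
\end{cor}

Let $X(\J)$ be the closed set of spaces satisfying Proposition \ref{crit}. We record two facts.

First, if $W\in X(\J)$ projects isomorphically onto $\J$, then $W$ is triangular. Indeed, if $v\not\prec u$ occurred in the tail of the reduced basis element $w_u$, then (iii) would fail for $U=\{v':v'\succeq v\}$.

Second, $W\subset E_d$ has a unique gin if and only if its annihilator $W^\perp$ does. Indeed, $W^\perp$ has the basis $v^*-\sum_uc_{uv}u^*$ $(v\notin\J)$, which is triangular for the reversed order of the variables. We refer to this as \emph{duality}.

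\begin{exam}\label{parity}
Let $\Gamma$ be the $2$-dimensional complex on $\{1,\dots,6\}$ whose facets are the triples meeting $\{1,2,3\}$ in an odd number of vertices. Its exterior face ideal is $W+E_{\ge4}$, where $W=\La^3B\oplus(\La^2A\wedge B)$ for complementary $3$-dimensional spaces $A$ and $B$.

By the Bruhat decomposition, a lower triangular substitution carries a generic pair to $A=\langle e_1,e_2,e_3\rangle$, $B=\langle e_1+e_6,e_2+e_5,e_3+e_4\rangle$. Then $W$ is spanned by $e_{125},e_{126},e_{134},e_{136},e_{234},e_{235}$ and
$$e_{123}+e_{236},\quad e_{124}-e_{236},\quad e_{135}+e_{236},\quad e_{145}-2e_{236}-e_{246}+e_{356}+e_{456}.$$
Since $e_{145}$ and $e_{236}$ are incomparable, this ideal has a unique gin exactly when $\mathrm{char}(K)=2$.
\end{exam}

\section{Elementary extensions and generic initial ideals}

In this section we prove (iii) $\Rightarrow$ (ii) of Theorem \ref{main1}. For an extension $N\circ W'$ we order the variables so that $A\succ M\succ B$.

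\begin{lemma}\label{ext}
\begin{itemize}
\item[(i)] $N\circ W'$ has a unique gin if and only if $W'$ does and $lN$ is triangular for generic $l\in GL(A)\times GL(B)$. The condition on $N$ holds for elementary extensions.
\item[(ii)] If $\mathrm{char}(K)=0$ and the extension is elementary, then the ideal $(N\circ W')$ has a unique gin if and only if the ideal $(W')$ of $\La M$ does.
\end{itemize}
\end{lemma}

\begin{proof}
A generic matrix factors as $g^-lg^+$, where $l$ is block diagonal and $g^-$, $g^+$ are block unipotent, lower and upper triangular respectively. The factor $g^+$ fixes $N\circ W'$, and $g^-$ does not affect triangularity. We have
$$(N\circ W')=(\La^2A+A\wedge M)\ \oplus\ N\wedge\La B\ \oplus\ W'\wedge\La M\wedge\La B,$$
and the summands involve disjoint sets of monomials. The first summand is a monomial ideal. So it remains to check, for the four spaces of matrices, that generic translates of $N$ are triangular, and likewise of $N\wedge\La B$ in characteristic zero.

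Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be the given bases. The stabilizer of $N$ contains a twisted diagonal copy of $GL_k$. By the Bruhat decomposition, it suffices to consider the following position. We take $a_1\succ\dots\succ a_k$. We take $b_1\succ\dots\succ b_k$ in the scalar case, and $b_k\succ\dots\succ b_1$ in the symmetric and alternating cases. Then $\omega=\sum a_ib_i$ is triangular, and so is $a_ib_j\pm a_jb_i$ for $i<j$, with leading monomial $a_ib_j$. The traceless case follows by duality.

Now let $\mathrm{char}(K)=0$. In the traceless and alternating cases $N\wedge B=A\wedge\La^2B$, so nothing more is needed.

In the scalar case, $N\wedge\La B$ is spanned by the elements $\omega b_1\cdots b_{i-1}b_T$ with $T\subset\{i+1,\dots,k\}$. They are triangular, with distinct leading monomials $a_ib_1\cdots b_ib_T$.

In the symmetric case, each $a_ib_T$ with $i\le\max T$ is the leading monomial of a triangular multiple of a generator. The remaining monomials have independent images under the map $a_ib_T\mapsto b_ib_T$, which kills $N\wedge\La B$. Hence these multiples form a basis.
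\end{proof}

\begin{proposition}\label{suff}
A space obtained from a basic space by elementary extensions has a unique gin.
\end{proposition}

\begin{proof}
By Lemma \ref{ext} and duality, we need only consider (a), (b) and (c). There is at most one strongly stable set of each cardinality $\le2$, which settles (a). In (b), every gin contains $\La^2\langle e_1,\dots,e_{\dim A}\rangle$, and at most one strongly stable set contains this one and has one more element. Case (c) is \cite[Theorem 1.1]{M} for a complete bipartite graph.
\end{proof}

Note that $(N\circ W')^\perp=N^\perp\circ W'^\perp$, with $B^*$ and $A^*$ in the roles of $A$ and $B$. So condition (iii) of Theorem \ref{main1} is preserved by duality.

\section{The proof of Theorem \ref{main1}}

We fix a strongly stable set $\J$ of quadratic monomials and study $X(\J)$ near the point $\J$.

Regard $\J$ as a graph. Either its largest variable is adjacent to all the others, or its smallest variable is isolated. So we can renumber the vertices in such a way that each $t\ge2$ is either \emph{positive} (adjacent to all of $1,\dots,t-1$) or \emph{negative} (adjacent to none of them). In this section $<$ refers to the new numbering. The order $\succ$ of the variables lists the positive vertices in decreasing order, then $1$, and then the negative vertices in increasing order.

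A \emph{run} is a maximal interval of vertices of one sign. The \emph{blocks} are the runs, with the vertex $1$ joined to the first run. Duality exchanges the two signs.

Let $Y\subset X(\J)$ be the affine open set of spaces with a basis
$$e_S+\sum_{T\notin\J}[S|T]e_T\qquad(S\in\J).$$
Its origin is $\J$. The symbol $[ij|kl]$ is alternating in $i,j$ and in $k,l$. It is zero unless $ij\in\J$ and $kl\notin\J$. Duality turns $[S|T]$ into $-[T|S]$. Since the points of $Y$ are triangular, for $i<j<k<l$ we have
\begin{align}
[ij|kl]&=0\quad\text{if $j,k$ are positive and $l$ is negative},\label{z1}\\
[kl|ij]&=0\quad\text{if $j,k$ are negative and $l$ is positive}.\label{z2}
\end{align}

For $u\succ v$ in different blocks, the set $D(u,v)=\{q\ne u,v:uq\in\J,\ vq\notin\J\}$ is nonempty. Put $r_{uv}=[uq|vq]$, where $q=\min D(u,v)$.

We call $p$ a \emph{positive corner} if $p+1$ is positive, $p+2$ is negative, and $p$ is negative or equal to $1$. Let $B_p$ be the run starting at $p+2$. Let $A_p$ be the maximal, possibly empty, interval of positive vertices ending at $p-1$. The corner is \emph{central} if there is no negative vertex before $p$. Its \emph{parameters} are the following functions, where $z\in B_p$.
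\begin{itemize}
\item If $p$ is not central: $[p,p+1|xz]$ for $x\in A_p$.
\item If $p$ is central: $[p,p+1|xz]$ for $x<z$, $x\ne p,p+1$. For $p\ge2$ we add $[p,p+1|pz]-[1,p+1|1z]$. For $p=2$ we also add $[13|xz]$ for $1<x<z$, $x\ne3$.
\end{itemize}
\emph{Negative corners} and their parameters are defined by duality.

\begin{lemma}\label{tangent}
The $r_{uv}$ and the parameters span the cotangent space of $Y$ at the origin.
\end{lemma}

\begin{proof}
Write $f\equiv0$ if the linear form $f$ vanishes on the tangent space. This space is stable under $e_v\mapsto e_v+\tau e_u$ for $u\succ v$, since these substitutions fix $\J$. Comparing powers of $\tau$ gives two rules. Suppose that $S\cap T=\emptyset$ and $[S|T]\equiv0$.
\begin{itemize}
\item[(R1)] The relation persists if a vertex of $T$ is lowered (for $\succ$) to a vertex outside $S$, or if a vertex of $S$ is raised to a vertex outside $T$.
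\item[(R2)] If $u\in T$, $v\in S$ and $u\succ v$, the relation persists when $u$ and $v$ are exchanged. Moreover $[S|T^{u\to v}]\equiv[S^{v\to u}|T]$, where the superscripts denote substitution.
\end{itemize}

First consider a coordinate $[yy'|xz]\not\equiv0$ with four distinct indices. We show that it is a parameter. By duality we may assume that $z$ is the largest index and that $y<y'$. Then $y'$ is positive and $z$ is negative.

Let $k$ be the last positive vertex before $z$. If $k\ne y'$, then $[yy'|kz]=0$ by \eqref{z1}, and lowering $k$ to $x$ gives a contradiction. So $k=y'$.

Suppose that some positive $j$ satisfies $y\le j<y'$, and take the last one. If $j>y$, then $[yj|y'z]=0$. By (R2) we get $[yy'|jz]\equiv0$, and we can lower $j$ to $x$. If $j=y$, then $[iy|y'z]=0$ for all $i<y$. By (R2) we get $[y'y|iz]\equiv0$, and we can lower $1$ to any $x>y$. Both cases are contradictory, so there is no such $j$. Hence $p=y'-1$ is a positive corner and $z\in B_p$.

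If $p$ is central, then either $y=p$, or $y=1$ and $p=2$. In both cases the coordinate is a parameter.

If $p$ is not central, let $j$ be the last negative vertex before $p$. By \eqref{z2} we have $[py'|ij]=0$ for $i<j$. Lower $j$ to $z$, and then lower $1$ to a negative vertex if necessary. This gives $[py'|x'z]\equiv0$ for all $x'<z$ outside $A_p\cup\{p,y'\}$. If $y<p$, then $A_p$ is empty and $y\succ p$. Then $[yy'|xz]\equiv0$, by (R1) if $x\ne p$ and by (R2) if $x=p$. Therefore $y=p$ and $x\in A_p$, as required.

Next consider a coordinate $[uq|vq]$ with $q\in D(u,v)$ and $q>q_0=\min D(u,v)$. By duality we may assume $u<v$, and then also $q<v$. Write $\{q,q_0\}=\{x,y\}$ with $x\succ y$. If $[uy|vx]\equiv0$, then $[uq|vq]\equiv r_{uv}$ by (R2). Otherwise $[uy|vx]$ is, up to sign, a parameter of a positive corner $p$. This forces $u=p+1$, $v\in B_p$ and $q_0=1$. The list of parameters then shows that $p$ is central and $q=p$. In that case $[uq|vq]-r_{uv}$ is a parameter.
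\end{proof}

Let $\Sigma\subset Y$ be the common zero set of the $r_{uv}$, and let $C$ be the tangent cone of $Y$ at the origin.

\begin{lemma}\label{slice}
\begin{itemize}
\item[(i)] Every point of $X(\J)$ is $GL(V)$-equivalent to a point of $\Sigma$. A point of $\Sigma$ is determined by its parameters.
\item[(ii)] The parameters of any $W\in\Sigma$ are also those of a vector in $C$ on which all $r_{uv}$ vanish.
\item[(iii)] If the parameters of $W\in\Sigma$ are transformed linearly by a change of basis within a block, the result is the tuple of parameters of a point of $\Sigma$ equivalent to $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the variables weights which strictly increase with $\succ$. Give $[S|T]$ the weight of $e_S$ minus the weight of $e_T$. By triangularity, this is a positive grading of the coordinate ring of $Y$. So Lemma \ref{tangent} and Nakayama's lemma show that the $r_{uv}$ and the parameters generate this ring.

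The substitution $e_u\mapsto e_u+\tau e_v$ preserves $Y$. It adds $\tau$ to $r_{uv}$ and fixes every other $r_{u'v'}$ of no greater weight. Let $H$ be the group generated by these substitutions, for $u\succ v$ in different blocks. By induction on the weight, $H\times\Sigma\to Y$ is an isomorphism. This proves (i).

We now choose other weights, constant on blocks, for which every parameter has weight $1$. Suppose that some central corner has parameters, and let $p$ be the last such corner. By duality assume that it is positive. If $p\ge2$, give weight $1$ to $p+1$. If $p=1$, give weight $1/2$ to the vertices $1$ and $2$. Give weight $0$ to all remaining vertices of the first four blocks. Then the parameters of $p$ have weight $1$. The only other central corner which can have parameters is the negative corner $2$, when $p=3$, and its parameters have weight $1$ as well.

For a noncentral corner $p'$ with parameters, $B_{p'}$ is the fifth run or a later one, and it determines $p'$. So the weights of the later runs can be chosen one after another as required.

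It follows that the parameters embed $\Sigma$ as a cone, which is therefore its own tangent cone. This proves (ii). The block diagonal group normalizes $H$, so it acts on $\Sigma\cong Y/H$. The action preserves the grading just constructed, so it is linear and agrees with the action on the tangent space. This proves (iii).
\end{proof}

Fix $W\in\Sigma$. A corner is \emph{active} if one of its parameters is nonzero at $W$.

\begin{lemma}\label{rel}
The following statements and their duals hold.
\begin{itemize}
\item[(i)] A positive corner $p$ and a negative corner $p+1$ are not both active.
\item[(ii)] Let $p$ be a positive corner and $s=\max B_p+1$ a negative corner. Let $z\in B_p$, and suppose that $e_z^*$ lies in the span of the linear forms $\sum_{q\in B_p}[wq|s,s+1]e_q^*$, $w\in B_s$. Then all parameters of $p$ involving $z$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
We work with the vector of $C$ given by Lemma \ref{slice} (ii).

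(i) If $p=1$, then $|B_p|=1$ and $p$ has no parameters. So let $p\ge2$, and denote $p-1,p,p+1,p+2,p+3$ by $x,y,y',z,w$. By \eqref{z2}, the Pl\"ucker coordinate indexed by $(\J\setminus\{zw\})\cup\{xy\}$ vanishes on $Y$. It vanishes on all of $X(\J)$, by Proposition \ref{crit} (iii) with $U=\{T:T\succeq xy\}$. Exchanging $y$ and $z$, we see that the coordinate indexed by $(\J\setminus\{yy',yw\})\cup\{y'z,xz\}$ also vanishes. That is,
$$[yy'|xz]\,[yw|y'z]=[yy'|y'z]\,[yw|xz]$$
on $Y$. Since $[yw|xz]\equiv0$, the left-hand side vanishes on $C$.

The cone $C$ is stable under the upper triangular group. If $[yy'|xz]$ vanishes on an orbit of this group, then (R1) and (R2), applied to the span of the orbit, show that all parameters of $p$ vanish on it. The dual statement holds for $[yw|y'z]$ and $p+1$. So if both corners were active, both factors would be nonzero at a generic point of the orbit. This is a contradiction.

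(ii) Let $S=\{p,p+1\}$ or $S=\{1,p+1\}$, and put $T=\{s,s+1\}$. Then $[S|T]=0$ on $Y$ by \eqref{z1}. Let $x<s$ and $w\in B_s$. Differentiating along $e_x\mapsto e_x+\tau e_w$ gives
$$[S^{x\to w}|T]+\sum_{q\in D(w,x)}[S|xq]\,[wq|T]=0,$$
where the first term is present only if $x\in S$.

If $x\notin S$, this is a quadratic equation, so it holds on $C$. The same is true of the difference of the equations for $(S,x)=(\{p,p+1\},p)$ and $(\{1,p+1\},1)$, because the linear terms cancel. For $q\notin B_p$, the factor $[wq|T]$ is either $\equiv0$ or equal to $r_{ws}$, so it vanishes on our vector. Thus only the terms with $q\in B_p$ remain. A linear combination over $w$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{trans} and Proposition \ref{suff}, only (ii) $\Rightarrow$ (iii) remains. By Lemma \ref{ext} and induction on $n$, it suffices to show that each $W\in\Sigma$ is basic or an elementary extension. We may assume that $n\ge3$ and, by duality, that $n$ is negative.

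For $1\le t<n$, let $M=\langle e_1,\dots,e_t\rangle$. Let $A$ and $B$ be spanned by the positive and the negative vertices after $t$. Consider the torus acting by separate scalars on $A$, $M$ and $B$. If it fixes every parameter which is nonzero at $W$, then it fixes $W$ by Lemma \ref{slice} (i). In that case $W=N\circ W'$ for some $N$ and $W'$, and we say that we can \emph{cut at $t$}.

If no nonzero parameter involves $n$, we cut at $n-1$ and are done. So assume that this does not happen, even after a change of basis in the last run. Then the last run is $B_p$ for an active positive corner $p$. Let $p_1,\dots,p_k=p$ be the longest sequence of active positive corners with $p_{i+1}=p_i+2$. By Lemma \ref{rel} (i), no negative corner $\ge p_1-1$ is active. Put $c_{i-1}=e_{p_i}$ and $a_i=e_{p_i+1}$.

If $k\ge2$, the parameters of $p_k$ form a single vector in the span of $B_p$. Hence $B_p=\{n\}$, and we put $c_k=e_n$. After rescaling $c_2,\dots,c_k$ we may then assume
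$$[a_ic_{i-1}|a_{i-1}c_i]=-1\qquad(2\le i\le k).$$

\medskip\noindent
\textbf{[Case 1]} Suppose that $p_1$ is not central. Change the basis in $A_{p_1}$ so that the vectors $\sum_x[p_1,p_1+1|xz]e_x$, $z\in B_{p_1}$, span $\langle e_{t+1},\dots,e_{p_1-1}\rangle$ for some $t$.

Only two corners before $p_1-1$ can have parameters involving a vertex after $t$. One is the positive corner $p_1-2$, which is not active. The other is a negative corner $p'$ with $B_{p'}=A_{p_1}$. Its parameters involving such vertices vanish, by the dual of Lemma \ref{rel} (ii). So we can cut at $t$ and write $W=N\circ W'$.

If $k=1$, then $N$ is spanned by $a_1c_0+\sum[a_1c_0|xz]e_xe_z$. By our choice of bases this is an invertible square matrix, so $N$ is of scalar type.

If $k\ge2$, then $t=p_1-2$. Scale $a_0=e_{p_1-1}$ so that $[a_1c_0|a_0c_1]=-1$, and put $N_0=\langle a_ic_j-a_jc_i:0\le j<i\le k\rangle$. By Lemma \ref{ext}, $N_0\circ W'$ lies in $Y$. It belongs to $\Sigma$ and has the same parameters as $W$. So $N=N_0$, the space of alternating matrices.

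\medskip\noindent
\textbf{[Case 2]} Suppose that $p_1$ is central. Then $p_1,\dots,p_k$ are the only active corners. Put $M=\langle e_1,\dots,e_{p_1-1}\rangle$.

If $k=1$ and $p_1\le2$, then $\dim W\le2$. If $k=1$ and $p_1\ge3$, let $\mu$ be the quadric with the parameters of $p_1$ as coefficients. The space $\La^2(M+Ka_1)+K(c_0a_1+\mu)$ lies in $\Sigma$ and has the same parameters as $W$. So $W$ has the form (b).

Let $k\ge2$. Then $p_1\ge2$. If $p_1=2$, its parameters form the matrix $([i3|j4])_{i,j\le2}$ modulo scalars, on which $GL(\langle e_1,e_2\rangle)$ acts by conjugation. So we may assume $[13|24]=0$. Now the parameters of $p_1$ are the coefficients of a nonzero quadric $-(a_0+\gamma c_0)c_1$, where $a_0\in M$ and $\gamma\in K$. Put $M_1=M+\langle a_1,\dots,a_k\rangle$ and
$$W_0=\La^2M_1+\langle a_ic_j-a_jc_i+\gamma c_ic_j:0\le j<i\le k\rangle.$$
If $\gamma=0$, write $M=M'\oplus Ka_0$. Then $W_0$ is an elementary extension of $\La^2M'$ by alternating matrices. If $\gamma\ne0$, then
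$$W_0=\La^2M_1\oplus\La^2\langle a_j+\gamma c_j:0\le j\le k\rangle,$$
which has the form (c). In both cases $W_0$ has a unique gin. Its displayed basis is triangular with leading set $\J$, so $W_0\in Y$. All $r_{uv}$ vanish at $W_0$, and its parameters are those of $W$. Hence $W=W_0$.
\end{proof}

\section{The proof of Theorem \ref{main2}}

In this section $\mathrm{char}(K)=0$. By Theorem \ref{main1} and Lemma \ref{ext} (ii), we must decide which basic spaces generate an ideal with a unique gin. The main tool is Brion's theorem on \emph{multiplicity-free} subvarieties. These are the irreducible subvarieties whose class is a sum of distinct Schubert classes.

\begin{lemma}\label{brion}
The linear span of a multiplicity-free subvariety $Z$ of $\mathrm{Gr}(k,V^*)$, in the Pl\"ucker embedding, has a unique gin.
\end{lemma}

\begin{proof}
By \cite[Theorem 1 and \S4]{Br}, $Z$ degenerates flatly to a reduced union $Z_0$ of Schubert varieties. Moreover, on both $Z$ and $Z_0$ the sheaf $\mathcal O(1)$ has no higher cohomology, and all its sections are linear forms. So the spans of $Z$ and $Z_0$ have the same dimension. This dimension is the number of coordinate points $S$ on $Z_0$.

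For each such $S$, the class of the opposite Schubert variety indexed by $S$ has nonzero product with $[Z]$. By Kleiman's transversality theorem, $Z$ meets the corresponding Schubert cell of a generic flag. In coordinates adapted to this flag, a point of the cell is a triangular vector with leading monomial $S$. These vectors form a basis of the span.
\end{proof}

\begin{proposition}\label{typeb}
The ideal generated by $\La^2A+K\omega$ has a unique gin.
\end{proposition}

\begin{proof}
We may assume $a=\dim A\ge1$. Modulo $\La^2A$ we can write $\omega=\sum_{t=1}^{r+\rho}u_tv_t$, where $A=\langle u_1,\dots,u_r\rangle\oplus A_0$ and the other $u_t$ and all $v_t$ are independent modulo $A$. By Lemma \ref{ext} we may assume that the $u_t$, the $v_t$ and a basis of $A_0$ form a basis of $V$. If $\rho=0$, our space is strongly stable or an elementary extension of $\La^2A_0$. So let $\rho\ge1$.

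Fix $k\ge2$, and let $P\subset\La^kV^*$ be the annihilator of the ideal in degree $k$. It consists of the forms which are killed by contraction with $\omega$ and in which each term has at most one factor outside $A^\perp$. Let $Z$ be the variety of $\omega$-isotropic $k$-planes $L\subset V^*$ with $\dim(L\cap A^\perp)\ge k-1$. Its span is contained in $P$. By duality and Lemma \ref{brion}, it suffices to prove that $Z$ spans $P$ and is empty or multiplicity-free.

\emph{Spanning.} Both spaces are stable under the diagonal torus fixing $\omega$. Put $y_t=u_t^*v_t^*$ and $\partial=\sum\partial/\partial y_t$. A weight vector of $P$ has the form $\xi f$. Here $\xi$ is a monomial divisible by no $y_t$, and $f$ is a squarefree form in the $y_t$ sharing no factor with $\xi$, with $\partial f=0$. By the classical description of Specht modules, $f$ is a combination of products of differences $y_i-y_j$ over disjoint pairs.

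If $\xi$ has a factor outside $A^\perp$, then no index $t\le r$ occurs in $f$. Otherwise $f=f_0+\sum_{t\le r}y_tf_t$, where the $f_t$ involve only indices $>r$ and $\partial f_t=0$ for $t\ge1$. Subtracting the forms $(y_t-y_{t_0})f_t$ leaves a form in which at most one index $t_0\le r$ occurs. So we may assume that at most one difference in each product involves an index $\le r$. In both cases $\xi\prod(y_i-y_j)$ is a weight component of $\xi\prod(u_i^*+u_j^*)(v_i^*-v_j^*)$, which is a point of $Z$.

\emph{The class.} Suppose $Z\ne\emptyset$, so that $k-1\le\rho+r$. Let $Z'$ be the variety of isotropic $(k-1)$-planes in $A^\perp$. It is irreducible, being the image of a Grassmann bundle over the Lagrangian Grassmannian of $A^\perp$ modulo its radical.

Let $F_\bullet$ be a generic flag in $V^*$. For $S=(s_1<s_2<\cdots)$, let $\sigma_S$ be the class dual to the Schubert variety $\{L:\dim(L\cap F_{s_j})\ge j\text{ for all }j\}$. In terms of the Chern roots $x_i$ of the dual tautological bundle, $\sigma_S=\det(x_i^{s_j-1})/\det(x_i^{j-1})$. We use this formula to extend $\sigma_S$ alternatingly to all sequences.

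The form $\omega$ has rank $2\min(\lfloor t/2\rfloor,\rho)$ on the $t$-dimensional space $F_{a+t}\cap A^\perp$. So $F_s\cap A^\perp$ contains an isotropic $j$-plane exactly when $s\ge s'_j$, where
$$s'_j=a+\min(2j-1,\rho+j).$$
For $s=s'_j$, such a plane contains the radical of $F_s\cap A^\perp$. For $j=1,\dots,k-1$ these radicals span a single point of $Z'$. Hence $[Z']=\sigma_{S'}$, where $S'=(s'_1,\dots,s'_{k-1})$.

Consider the pairs $L'\subset L$ with $L'\in Z'$ and $L$ an isotropic $k$-plane. The radical of $\omega$ meets $A^\perp$ trivially, so the $\omega$-orthogonal of $L'$ has codimension $k-1$. Thus these pairs form a projective bundle over $Z'$, with class $\sigma_{S'}\prod_{i<k}(x_i+x_k)$ in the two-step flag variety. The bundle maps onto $Z$, so $Z$ is irreducible. The map is birational, because some $L\in Z$ is not contained in $A^\perp$: take $v_2^*,\dots,v_k^*$ and $u_1^*$ if $A_0=0$, and take $v_1^*,\dots,v_{k-1}^*$ and a basis vector dual to $A_0$ otherwise.

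The Gysin map sends $\sigma_{S''}x_k^c$ to $\sigma_{(c+1,S'')}$. Pieri's rule therefore gives
$$[Z]=\sum\sigma_{(c+1,S'')}.$$
The sum is over $0\le c\le k-1$ and over the strictly increasing sequences $S''$ obtained from $S'$ by raising $k-1-c$ entries by one.

Consider a nonzero term with $c\ge a$. Since $c+1\le k\le\rho+r+1\le a+2\rho$, there is $j\le\min(\rho,k-1)$ with $\{c+1,s''_j\}=\{a+2j-1,a+2j\}$. Exchanging these two entries gives another term of the sum, with the opposite sign. So the terms with $c\ge a$ cancel. The nonzero terms with $c<a$ are distinct Schubert classes.
\end{proof}

\begin{proposition}\label{pencil}
Let $W=\langle\omega,\eta\rangle$ be a pencil with no element of rank $2$, not contained in $\La^2U$ for any proper subspace $U\subset V$. Then $n\ge5$, and $(W)$ has a unique gin if and only if $n=5$.
\end{proposition}

\begin{proof}
Every pencil in $\La^2K^4$ meets the Pfaffian quadric, so $n\ge5$. Write $\iota_i$ for contraction with the $i$-th vector $\xi_i$ of the dual basis. For $\theta,\theta'\in W$ we have $\iota_1(\theta\theta')\in(W)$.

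The $5$-planes of $V^*$ on which a given member of $W$ has rank $\le2$ have codimension at least $2$. So in generic coordinates the pencil still has no element of rank $2$ after we set $e_6=\dots=e_n=0$. The multiplication $\mathrm{Sym}^2W\to\La^4K^5$ is then injective. Indeed, a nonzero element of the kernel factors as $\theta\theta'$, and $\theta\theta'=0$ would put the pencil in the $\La^2K^4$ determined by $\theta$. The image has initial monomials $e_{1234},e_{1235},e_{1245}$. Applying $\iota_1$, we find that the reverse lexicographic gin of $(W)$ contains $e_{234},e_{235},e_{245}$.

If $n=5$, it follows that $(W)$ has codimension at most $1$ in each degree $\ge3$. So its gin is unique.

Let $n\ge6$. We claim that there is a plane $\langle\xi_1,\xi_2\rangle$, isotropic for $W$, such that $\iota_1\omega,\iota_2\omega,\iota_1\eta,\iota_2\eta$ are independent. The isotropic planes form a variety of dimension at least $2n-6$. A plane fails the condition only if it contains a pair $(\xi,\xi')\ne0$ with $\iota_\xi\omega+\iota_{\xi'}\eta=0$. These pairs form a vector space of dimension $n$. So independent pairs account for a family of planes of dimension at most $n-1<2n-6$. A dependent pair gives a vector in the radical of a member of $W$. Such vectors form a projective variety of dimension at most $n-4$, and each lies on an $(n-3)$-dimensional family of isotropic planes. This accounts for dimension at most $2n-7$, and the claim follows.

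Choose $\xi_3$ with $\omega(\xi_1,\xi_3)=\eta(\xi_2,\xi_3)=0$ and $\omega(\xi_2,\xi_3)=-\eta(\xi_1,\xi_3)=1$. Up to a common sign, $\iota_3\iota_2\iota_1$ sends $\omega^2,\omega\eta,\eta^2$ to the independent vectors
$$2\iota_1\omega,\qquad\iota_1\eta+\iota_2\omega,\qquad2\iota_2\eta.$$
Put $x=\iota_1\omega$, $y=\iota_1\eta$, and let $Q$ be the kernel of $\iota_1$ on $(W)_3$. If $v\omega+u\eta\in Q$, then $\theta=\xi_1(v)\omega+\xi_1(u)\eta$ equals $vx+uy$. Hence $\iota_2\theta\in\langle x,y\rangle$, and so $\theta=0$. The equation $vx+uy=0$ has a $3$-dimensional space of solutions, so $\dim Q\le3$.

By semicontinuity, in generic coordinates $\dim Q=3$ and $\iota_3\iota_2$ is injective on $Q$. If the gin were unique, $Q$ would contain a triangular element with leading monomial $e_{245}$. Such an element is killed by $\iota_3\iota_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
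By Corollary \ref{trans}, Theorem \ref{main1} and Lemma \ref{ext} (ii), we may assume that $W$ is basic.

Proposition \ref{typeb} covers (b), spaces of dimension $\le1$, and pencils with an element of rank $2$. Proposition \ref{pencil} covers the other pencils, once unused variables are removed. The spaces (c) and their annihilators generate the face ideals of flag complexes treated in \cite[Theorem 1.1]{M}.

The annihilator of (a) has codimension at most $2$, so its gin generates $E_3$. The annihilator of (b) has codimension at most $1$ in $U\wedge V$ for a subspace $U$. Counting the quadratic divisors of a cubic monomial in the gin, we see that it generates $(U)$ in degrees $\ge3$. In both cases the ideal has a unique gin.
\end{proof}

\section{Radical ideals}

In this section we work in $R$, with $\mathrm{char}(K)=0$. Generic projections will be used to control lexicographic gins, as in \cite{CS}. We also use the standard fact that reverse lexicographic initial ideals commute with setting the last variables equal to zero and with taking the colon by $x_n$.

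We start with three reductions. First, a form $f$ of degree $d$ satisfies $\gin_\sigma(fI)=x_1^d\gin_\sigma(I)$, so $fI$ has a unique gin exactly when $I$ does.

Second, suppose that $I$ contains a linear form $\ell$. In generic coordinates a lower triangular substitution makes $\ell=x_1$. So $I$ has a unique gin exactly when $I/(\ell)$ does.

Third, every monomial below a multiple of $x_n^N$ in the order $\prec$ is again a multiple of $x_n^N$. So triangular bases of $I$ give triangular bases of $(I,x_n)/(x_n)$ and of $I:x_n^\infty$. Hence uniqueness passes to the saturated ideal of a general hyperplane section.

\begin{proposition}\label{two}
Let $X\subset\mathbb P^{n-1}$ be a nonempty reduced closed subscheme which spans $\mathbb P^{n-1}$ and has codimension $c\ge2$. If its ideal $I$ has a unique gin, then $X$ is a union of two linear spaces.
\end{proposition}

\begin{proof}
Write $X=X_1\cup Z$, where $Z$ is the set of isolated points and $X_1$ is the union of the other components. Let $I_1$ be the ideal of $X_1$. Take generic coordinates. We first show that
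\begin{equation}\label{proj}
\text{every monomial of }\gin_{\rm lex}(I_1)\setminus\gin(I)\text{ lies in }K[x_c,\dots,x_n].
\end{equation}
The projection to $\mathbb P^{n-c}$ maps $Z$ to $|Z|$ distinct points outside the image of $X_1$. So in large degrees $I$ has codimension $|Z|$ in $I_1$, both before and after intersecting with $K[x_c,\dots,x_n]$. Since $\gin(I)$ is the lexicographic gin, this proves \eqref{proj} in large degrees. It is also the reverse lexicographic gin of a saturated ideal, so $x_n$ is a nonzerodivisor modulo $\gin(I)$. Multiplying by powers of $x_n$ gives \eqref{proj} in all degrees.

Since $x_1\notin\gin(I)$, it follows that $X_1$ spans $\mathbb P^{n-1}$. In particular $m=\dim X\ge1$.

We show by induction on $m$ that $X_1$ is a union of two linear spaces. Let $H$ be a general hyperplane, and let $\Lambda$ be the span of $X_1\cap H$. This section is reduced and has a unique gin. If it has codimension $\ge2$ in $\Lambda$, then it is a union of two linear spaces by induction, and so is $X_1$. Assume therefore that $\dim\Lambda\le m$, and let $Y$ be a component of dimension $m$.

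Suppose that $Y$ is not linear. Since $Y\cap H$ spans $\langle Y\rangle\cap H$, we get $\Lambda=\langle Y\rangle\cap H$ and $\dim\langle Y\rangle=m+1$. As $H$ is general, $X_1\subset\langle Y\rangle$. This contradicts $c\ge2$, so $Y$ is linear.

Let $X_2$ be the union of the other components of $X_1$. The projection from $Y$ is constant on $(X_2\setminus Y)\cap H$. Unless $X_2$ is a line, a general hyperplane passes through two general points of $X_2$, chosen on any two components. The projection would then be constant on $X_2\setminus Y$, and $X_1$ would span a space of dimension at most $m+1$. So $X_2$ is a line, and $X_1$ is a union of two linear spaces.

It remains to show that $Z=\emptyset$. We have $I_1=PQ$, where $P$ and $Q$ are generated by $c$ and $b\ge c$ linear forms, all independent. The projection of $X_1$ to $\mathbb P^{n-c}$ is the union of a hyperplane and a linear space of codimension $b-c+1$. So
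$$\gin_{\rm lex}(PQ)\cap K[x_c,\dots,x_n]=x_c(x_c,\dots,x_b).$$
By \eqref{proj}, the quadratic monomials of $\gin(PQ)\setminus\gin(I)$ involve only $x_1,\dots,x_b$. Both gins are reverse lexicographic gins. Hence the codimension of $I_2$ in $(PQ)_2$ is unchanged by restriction to $x_{b+1}=\dots=x_n=0$. This means that $I_2$ contains the kernel of the restriction on $(PQ)_2$.

On this general linear space, each $p\in P_1$ agrees with a unique $\phi(p)\in Q_1$, and the linear map $\phi$ is general. The kernel contains $p\,\phi(p')-p'\phi(p)$ for all $p,p'\in P_1$. If $z\in Z$, choose $p$ and $p'\ne0$ with $p(z)\ne0$ and $p'(z)=0$. For general $\phi$ this quadric does not vanish at $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Every ideal in $\mathcal C$ has a unique gin, by \cite[Theorem 1.2]{M} and the first two reductions.

Conversely, let $I\ne0,R$ be a radical ideal with a unique gin. We use induction on $n$. Dividing by the greatest common divisor of its elements leaves a radical ideal, so we may assume that $I$ has height at least $2$. If $I$ contains a linear form, we pass to the quotient and apply the induction hypothesis. Otherwise Proposition \ref{two} shows that $I$ defines two linear spaces which span $\mathbb P^{n-1}$. Thus $I=PQ\in\mathcal C$.
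\end{proof}

\end{document}
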